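\documentclass[onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PAF}{\mathtt{PAF}}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A Short Proof of the Three Regimes of a Popularity Based Collaborative Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Popularity Amongst Friends ($\PAF$) algorithm recommends to a user the item that is most popular amongst similar users. For a block constant rating matrix seen through noise and erasures, Barman and Dabeer found three regimes for its bit error rate (BER): it tends to $0$, stays between $0$ and $1/2$, or tends to $1/2$. In this paper, we give a short proof of their result, including the optimal number of neighbors in the middle regime. The BER in the first two regimes follows from one identity, obtained by exchanging two columns. In the third regime, we leave out one cluster of items and absorb the resulting change by slightly biasing its ratings. The main tools are the Chernoff bound and H\"older's inequality. The proof also determines the BER in a boundary case where only bounds were known, corrects the original statement in two exceptional cases, and extends the third regime to noisy ratings.
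\end{abstract}

\section{Introduction}
A recommendation system has to find, from a sparse and noisy table of ratings, an item that a given user will like. Neighborhood methods do this in two steps. They look for users whose ratings resemble those of the given user, and then let these neighbors vote. The two steps are coupled, since a user is invited to vote precisely for having agreed with the given user, and this is what makes such methods awkward to analyze. Below we recall what is known about one of them, and then outline our approach.

\subsection{Prior Work and Our Goals}
Aditya, Dabeer and Dey \cite{ADD} modeled ratings by a block constant matrix observed through a noisy channel and an erasure channel, and asked when the whole matrix can be recovered. Barman and Dabeer \cite{BD0,BD} turned to the probability that a single recommendation is wrong. Their main result, Theorems 1--3 of \cite{BD}, describes three regimes for the $\PAF$ algorithm. Its proof takes sixteen lemmas and uses moderate deviations, hypergeometric tails, Stirling's formula and two auxiliary estimation problems. Later papers study cluster recovery in this model \cite{Xu}, users with unequal numbers of ratings \cite{Zhu}, and the failure of direct comparisons between users on very sparse data, together with remedies \cite{AR,BCSY}. We know of no other proof of the result of \cite{BD}.

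Our goal is a short and complete proof. We keep from \cite{BD} the analysis of the first step of the algorithm, the boundedness of the vote counts in the second regime and of the similarities in the third, and the idea that a few good neighbors are drowned by the other clusters. We replace the rest. In doing so we also account for the coupling mentioned above; the arguments in \cite{BD} treat the selected neighbors from other clusters as independent of the user's true ratings, which they are not.

Several of our devices are familiar elsewhere. Leaving out part of the data is standard in learning theory \cite{BE}. Our use of H\"older's inequality is known in differential privacy as probability preservation \cite[Prop.~10]{Mironov}, and moment bounds for binomial likelihood ratios appear in \cite{COK}. Shifting one competitor to offset bounded changes in all the others follows the analysis of Report Noisy Max \cite[Sec.~3.3]{DR}.

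\subsection{Organization and Summary of Results}
Section \ref{sec:algo} describes the algorithm, and Section \ref{sec:analysis} gives the model and the results. Suppose that the matrix is $n\times n$, the clusters have size $k$, and an entry is observed with probability $c/n^\alpha$.
\begin{itemize}
\item If $\alpha<1/2$ and $k\ge n^{\alpha-o(1)}$ is large, the BER tends to $0$ (Theorem \ref{thm:1}, proved in Section \ref{sec:p1}).
\item If $\alpha<1/2$ and $k=n^{\alpha-\gamma+o(1)}$ with $\gamma>0$, the BER has an explicit asymptotic value, and $k$ is the best number of neighbors (Theorem \ref{thm:2}, proved in Section \ref{sec:p2}).
\item If $\alpha>1/2$ and $k=o(n)$, the BER tends to $1/2$ for any number of neighbors (Theorem \ref{thm:3}, proved in Section \ref{sec:p3}).
\end{itemize}
We use five lemmas, three of which are proved in the Appendix. The comparison with other recommenders in \cite[Theorem 4]{BD} is a separate result and is not treated here.

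\section{The Algorithm}
\label{sec:algo}
The input is an $n\times n$ matrix $\Y$ over $\{0,1,*\}$, with a row for each user and a column for each item; $*$ marks a missing rating. We recommend an item to user 1. Let $R=\{j:\Y(1,j)\ne *\}$, and call the columns outside $R$ \emph{hidden}. The \emph{score} of row $i$ is
\[
s_i=|\{j\in R:\Y(i,j)=\Y(1,j)\}|.
\]
\begin{center}
\fbox{\parbox{6in}{
$\PAF(T)$, for $1\le T\le n$:
\begin{enumerate}
\item Select row 1, whose score is maximal, and the set $S$ of the $T-1$ other rows with the highest scores.
\item For each hidden column $j$, let the \emph{count} $N_j$ be its number of 1's in the rows of $S$. Recommend a hidden column $J$ with the largest count.
\end{enumerate}}}
\end{center}
Ties are broken at random. To be concrete, we add to each score and each count an independent uniform variable on $[0,1]$, called its \emph{tie-breaker}.

\section{Analysis of the $\PAF$ Algorithm}
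\label{sec:analysis}
\noindent{\bf Notation:} $B(n,p)$ is the binomial law, and w.h.p.\ means with probability tending to 1. Constants may depend on the fixed parameters $\alpha,c,p,\gamma$, and inequalities are asserted for large $n$. The parameters $k,r,T$ may vary with $n$, and we pass to subsequences freely.

We use three standard inequalities. If $V$ is a sum of independent $[0,1]$-valued variables, $\E V\le M$ and $0<\varepsilon\le1$, the Chernoff bound (see \cite[Ch.~1]{DP}) gives
\begin{equation}\label{eq:chernoff}
\Pr[|V-\E V|\ge\varepsilon M]\le 2e^{-\varepsilon^2M/3}.
\end{equation}
Suppose that, for every $u$, any $u$ out of $N$ given events occur together with probability at most $\pi^u$. Since $\binom Nu\le(eN/u)^u$,
\begin{equation}\label{eq:tail}
\Pr[\text{at least $x$ of the events occur}]\le 2^{-x}\qquad\text{for }x\ge 6N\pi .
\end{equation}
Finally, if a law $P$ has density $Z$ with respect to $Q$, then H\"older's inequality gives, for any event $F$ and $\rho>1$,
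\begin{equation}\label{eq:holder}
P[F]\le \big(\E_Q[Z^\rho\one_F]\big)^{1/\rho}\,Q[F]^{1-1/\rho}.
\end{equation}

\subsection{The Data Model}
Let $n=rk$. The rows are partitioned into clusters $A_1,\dots,A_r$, with $1\in A_1$, and the columns into clusters $B_1,\dots,B_r$. All clusters have size $k$. The true rating matrix $\X$ equals $\chi_{ab}$ on $A_a\times B_b$, where the $\chi_{ab}$ are independent fair bits. Flipping each entry of $\X$ independently with probability $p\in[0,1/2)$ gives $\tilde\Y$. Each entry of $\tilde\Y$ is then kept independently with probability
\[
q=c/n^\alpha<1,\qquad c>0,\ \alpha\ge0,
\]
and is otherwise erased. This gives $\Y$. The BER is $P_e[\PAF(T)]=\Pr[\X(1,J)=0]$. We ignore the event that no column is hidden, whose probability is $q^n$.

A row is \emph{good} if it lies in $A_1$, and \emph{bad} otherwise. A column $j$ is \emph{liked} if $\X(1,j)=1$, and \emph{disliked} otherwise. Put $T_a=|S\cap A_a|$ and $L_b=|R\cap B_b|$, and call $B_b$ \emph{touched} if $L_b\ge1$.

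Step 1 looks only at the columns in $R$, while Step 2 looks only at the others. This has two consequences.
\begin{itemize}
\item[(F1)] Given $\X$, $R$, the columns of $\Y$ in $R$ and the row tie-breakers, the counts are independent. For hidden $j\in B_b$, the count $N_j$ is the sum of independent $B(W_b,q(1-p))$ and $B(T-1-W_b,qp)$ variables, where $W_b=\sum_aT_a\chi_{ab}$.
\item[(F2)] Let $h_i=|\{j\in R:\tilde\Y(i,j)=\tilde\Y(1,j)\}|$. Given $\mathcal D=(\X,\tilde\Y,R)$, the scores $s_i\sim B(h_i,q)$, $i\ge2$, are independent of each other and of the erasures in the hidden columns.
\end{itemize}

\subsection{Main Results and Discussion}
\subsubsection{Low Erasure Rate, Large Cluster Size}
\begin{theorem}[{\bf $\alpha<1/2$, large clusters}]\label{thm:1}
Let $\alpha\in[0,1/2)$, $k\to\infty$ and $k\ge n^{\alpha-\gamma_n}$, where $\gamma_n\to0$. Then
\[
P_e[\PAF(k)\mid\text{some column is liked}]\to0 .
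\]
In particular, $P_e[\PAF(k)]\to0$ if $k=o(n)$.
\end{theorem}

No column is liked with probability $2^{-r}$, so the conditioning is needed exactly when $r$ does not tend to infinity. The reason behind the theorem is that each vote by which the winner beats a typical disliked column multiplies the odds of an error by at most $p/(1-p)$, and here this margin tends to infinity.

\subsubsection{Low Erasure Rate, Small Cluster Size}
In the next regime the margin stays bounded. Define the nonincreasing function
\[
f(u)=\frac{p^u}{p^u+(1-p)^u}\quad(u\ge1),\qquad f(u)=\frac12\quad(u\le0).
\]
Throughout, $0^0=1$.

\begin{theorem}[{\bf $\alpha<1/2$, small clusters}]\label{thm:2}
Let $\alpha\in(0,1/2)$, $\gamma\in(0,\alpha]$ and $k=n^{\alpha-\gamma+o(1)}$. Put
\[
m=\min\{\lfloor1/\gamma\rfloor,k-1\},\qquad \nu=\frac n2\binom{k-1}{m}q^m\big(p^m+(1-p)^m\big).
\]
Then
\begin{equation}\label{eq:ber}
P_e[\PAF(k)]=(1-e^{-\nu})f(m)+e^{-\nu}f(m-1)+o(1),
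\end{equation}
and $\nu\to\infty$ if $1/\gamma$ is not an integer. Moreover, for every $T$,
\begin{equation}\label{eq:opt}
P_e[\PAF(T)]\ge P_e[\PAF(k)]-o(1).
\end{equation}
\end{theorem}

Suppose $k>1/\gamma$, which is automatic if $\gamma<\alpha$. Then the BER tends to $f(\lfloor1/\gamma\rfloor)$ when $1/\gamma$ is not an integer, and is asymptotically between $f(1/\gamma)$ and $f(1/\gamma-1)$ when it is. These are the values given in \cite[Theorem 2]{BD}.

\begin{remark}
The statement in \cite{BD} needs two corrections when $p>0$. First, $\gamma=\alpha$ allows $k=2$, for which the BER tends to $p$; this is why $k-1$ appears in $m$. Second, the BER need not converge when $1/\gamma$ is an integer. Indeed, if $\gamma<\alpha$ and $k/n^{\alpha-\gamma}\to x\in(0,\infty)$, then $\nu\to(cx)^m(p^m+(1-p)^m)/(2\,m!)$, and different subsequences may have different $x$. Whenever the limit exists, \eqref{eq:opt} is the optimality statement of \cite{BD}.
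\end{remark}

\subsubsection{High Erasure Rate}
\begin{theorem}[{\bf $\alpha>1/2$}]\label{thm:3}
Let $\alpha>1/2$ and $k=o(n)$. Then $P_e[\PAF(T)]\to1/2$ for every $T$.
\end{theorem}

This is stated in \cite{BD} for $p=0$; we allow any $p<1/2$. Here the scores are bounded, so no row cluster supplies many of the neighbors, and no serious candidate among the column clusters has much say in choosing them. The effect of $\chi_{1b}$ on the vote is then smaller than the fluctuations caused by the bad clusters.

\section{Proof of Theorem \ref{thm:1}}
\label{sec:p1}
\subsection{Analysis of Step 1 of the Algorithm}
Call row $i\ge2$ a \emph{twin} if rows $1$ and $i$ of $\X$ are equal. The second part of the following lemma is for later use.

\begin{lemma}[{Agreements concentrate}]\label{lem:conc}
(a) Let $\alpha<1/2$, and let $r$ be constant or tend to infinity. Then w.h.p.\ the set $S$ chosen by $\PAF(k)$ consists of twins. If $r\to\infty$, then w.h.p.\ $S=A_1\setminus\{1\}$.

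(b) Let $\alpha<1$, $r\to\infty$ and $\beta=(1-\alpha)/3$. For a suitable constant $C$, the event
\[
\mathcal A=\big\{nq/3\le h_i\le 2nq\text{ for all }i\ge2,\ \ |h_i/(nq)-1/2|\le Cr^{-\beta}\text{ for all bad }i\big\}
\]
has probability $1-O(r^{-2})$.
\end{lemma}
\begin{IEEEproof}
Let $\theta_i$ be the fraction of columns on which rows $1$ and $i$ of $\X$ agree, and put $\pi_i=\frac12+(1-2p)^2(\theta_i-\frac12)$. Given $\X$, both $s_i$ and $h_i$ are sums of independent indicators, one per column, with means $nq^2\pi_i$ and $nq\pi_i$. By \eqref{eq:chernoff}, with probability $1-O(n^{-2})$ we have for all $i\ge2$
\[
|s_i/(nq^2)-\pi_i|\le(nq^2)^{-1/3}\ \text{ if }\alpha<1/2,\qquad
|h_i/(nq)-\pi_i|\le(nq)^{-1/3}\ \text{ if }\alpha<1 .
\]
For bad $i$, the variable $r\theta_i\sim B(r,1/2)$ depends only on the cluster of $i$. So with probability $1-O(r^{-2})$, all bad rows have $|\theta_i-1/2|\le r^{-1/3}$. This gives (b).

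For (a), there are at least $k-1$ twins, and they have $\theta_i=1$. All other rows have $\theta_i\le1-1/r$, and if $r\to\infty$ then w.h.p.\ all bad rows have $\theta_i\le2/3$. In both cases a constant gap separates the two groups of $\pi_i$'s.
\end{IEEEproof}

\subsection{Analysis of Step 2 of the Algorithm}
Let $T=k$, and condition on $\X$, $R$ and a set $S$ of twins. By (F1) the counts are independent, with law $P_1=B(k-1,q(1-p))$ for the $n_1$ liked hidden columns and $P_0=B(k-1,qp)$ for the $n_0$ disliked ones. Let $N^*=N_J$ be the largest count, and put
\[
\lambda=\frac{p}{1-p}\cdot\frac{1-q(1-p)}{1-qp}\le\frac p{1-p}<1 .
\]

\begin{lemma}[{Exchanging two columns}]\label{lem:swap}
Suppose $n_0,n_1\ge1$, and fix a disliked hidden column $j_0$. For every $u$,
\[
\Pr[J\text{ is disliked},\,N^*=u]=\frac{n_0}{n_1}\,\E\big[\one\{J\text{ is liked},\,N^*=u\}\,\lambda^{N^*-N_{j_0}}\big].
\]
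\end{lemma}
\begin{IEEEproof}
For $v\le u$ we have $P_0(u)P_1(v)=\lambda^{u-v}P_1(u)P_0(v)$. Take hidden columns $j$ and $j'$, liked and disliked respectively. Exchanging their counts and tie-breakers turns the event $J=j$ into the event $J=j'$. Hence
\[
\Pr[J=j',\,N^*=u]=\E\big[\one\{J=j,\,N^*=u\}\,\lambda^{N^*-N_{j'}}\big].
\]
Sum over the $n_0n_1$ pairs $(j,j')$, and use the symmetry among the disliked columns.
\end{IEEEproof}

To prove Theorem \ref{thm:1}, we may assume that $r$ is constant or tends to infinity, and that $kq$ is bounded or tends to infinity. If some column is liked, then at least $n/r$ are. If $r\to\infty$, then w.h.p.\ $(1/2+o(1))n$ are. So, given that some column is liked, w.h.p.\ $n_1\ge c_1n$ for a constant $c_1>0$, and $S$ consists of twins. There is no error if $n_0=0$. Otherwise Lemma \ref{lem:swap} bounds the error probability by
\[
c_1^{-1}\,\E\big[(p/(1-p))^{N^*-N_{j_0}}\big].
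\]
It therefore suffices to show that $N^*-N_{j_0}\to\infty$ in probability.

If $kq\to\infty$, the count of any one liked column minus $N_{j_0}$ has mean $(k-1)q(1-2p)$ and variance at most $kq$, so Chebyshev's inequality applies. If $kq$ is bounded, then so is $\E N_{j_0}$. Since $kq\ge n^{-o(1)}$, for each fixed $u$ we have
\[
P_1(u)\ge\binom{k-1}{u}(q(1-p))^u(1-q)^k=n^{-o(1)} .
\]
Thus w.h.p.\ one of the $n_1\ge c_1n$ independent liked counts equals $u$, and so $N^*\to\infty$ in probability. This proves Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}
\label{sec:p2}
Here $r\to\infty$ and $kq=n^{-\gamma+o(1)}$. Let $G^*$ be the largest number of 1's that a hidden column has in the rows of $A_1$. It does not depend on $T$.

\subsection{The BER for $T=k$}
W.h.p.\ $S=A_1\setminus\{1\}$, so that $N^*=G^*$, and $n_0,n_1=(1/2+o(1))n$. Condition on $\X,R,S$ with these properties. For bounded $u\ge1$, the expected number of hidden columns with count at least $u$ is $(1+o(1))\nu_u$, where
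\[
\nu_u=\frac n2\binom{k-1}{u}q^u\big(p^u+(1-p)^u\big).
\]
The counts are independent, and each is nonzero with probability at most $kq\to0$. Hence $\Pr[N^*<u]=e^{-\nu_u}+o(1)$. Now $\nu_u=n^{1-\gamma u+o(1)}$ for $u\le k-1$, and $\nu_u=0$ for $u\ge k$. It follows that w.h.p.\ $N^*\in\{m-1,m\}$, that $\Pr[N^*=m-1]=e^{-\nu}+o(1)$, and that $\nu\to\infty$ if $1/\gamma$ is not an integer.

In Lemma \ref{lem:swap} we have $n_0/n_1\to1$, $\lambda\to p/(1-p)$, and $N_{j_0}=0$ w.h.p. So for each fixed $u$,
\[
\Pr[J\text{ is disliked},\,N^*=u]=\Big(\frac p{1-p}\Big)^u\Pr[J\text{ is liked},\,N^*=u]+o(1).
\]
The left side is therefore $f(u)\Pr[N^*=u]+o(1)$. Summing over $u\le 1/\gamma$ gives
\begin{equation}\label{eq:Ef}
P_e[\PAF(k)]=\E f(G^*)+o(1),
\end{equation}
which is \eqref{eq:ber}.

\subsection{Optimality of $T=k$}
The choice of neighbors is correlated with the true ratings only in the touched clusters. The next lemma lets us disregard them.

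\begin{lemma}[{Touched clusters rarely win}]\label{lem:touched}
Let $\alpha>0$, $r\to\infty$ and $nq\le r^{1-\eta}$ for a constant $\eta\in(0,1)$. For every $T$, w.h.p.\ $J$ lies in an untouched cluster.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:touched}.
\end{IEEEproof}

The lemma applies with $\eta=\gamma/2$, since $nq=r\cdot kq$. Take any $T$, and let $G_j$ be the number of 1's in column $j$ among the rows of $S\cap A_1$. Fix $R$ and a column $j$ in an untouched cluster $B_b$. Condition on everything except $\chi_{1b}$ and the ratings in $A_1\times B_b$. This determines $S$, and $\chi_{1b}$ is still a fair bit. The $G_{j'}$, $j'\in B_b$, are independent $B(T_1,q(1-p))$ variables if $\chi_{1b}=1$, and independent $B(T_1,qp)$ variables if $\chi_{1b}=0$.

Changing $\chi_{1b}$ from $1$ to $0$ thus multiplies the probability of $G_j=u$ by at least $(p/(1-p))^u$. It also makes the competitors of $j$ inside $B_b$ stochastically weaker, and leaves the others unchanged. Hence
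\[
\Pr[J=j,\,G_j=u,\,\chi_{1b}=0]\ge\Big(\frac p{1-p}\Big)^u\Pr[J=j,\,G_j=u,\,\chi_{1b}=1],
\]
so the left side is at least $f(u)\Pr[J=j,\,G_j=u]$. Sum over $j$ and $u$ and remove the conditioning. Since $G_J\le G^*$, we obtain
\[
P_e[\PAF(T)]\ge\E\big[f(G_J)\,\one\{\text{the cluster of $J$ is untouched}\}\big]\ge\E f(G^*)-o(1).
\]
With \eqref{eq:Ef}, this gives \eqref{eq:opt} and proves Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}
\label{sec:p3}
\subsection{No Cluster Has Much Influence}
Here $r\to\infty$. Call $B_b$ \emph{light} if $L_b\le nq\,r^{-2/3}$. For $\alpha\ge1$, this just means untouched. We claim that
\begin{equation}\label{eq:light}
\text{w.h.p.\ $J$ lies in a light cluster.}
\end{equation}
If $nq\le r^{3/4}$, this follows from Lemma \ref{lem:touched}. Otherwise, as $L_b\sim B(k,q)$ has mean $nq/r$, \eqref{eq:tail} shows that all clusters are light with probability at least $1-r2^{-r^{1/12}}$.

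Let $S^b$ be the set that Step 1 would choose, with the same tie-breakers, if the columns of $B_b$ were deleted. Put
\[
t=Tr^{-3/5}+\log^2r .
\]

\begin{lemma}[{The neighbors are spread out}]\label{lem:spread}
Let $\alpha>1/2$ and $r\to\infty$.

(a) The event $\mathcal G$ that $T_a\le t$ for all $a$, and $|S\setminus S^b|\le t$ for all light $B_b$, has probability $1-O(r^{-2})$.

(b) If $T\le\log^{11}r$, then w.h.p.\ $T_1=0$. If also $\alpha<1$, then on $\mathcal A$ the law of $S$ given $\mathcal D$ is within total variation distance $o(1)$ of the uniform law on sets of $T-1$ bad rows.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:spread}.
\end{IEEEproof}

\subsection{When There Are Few Neighbors}
Let $T\le\log^{11}r$. If $\alpha<1$, then by Lemma \ref{lem:spread}(b) and (F2) we may replace $S$ by an independent uniform set of bad rows, changing the BER by $o(1)$. After this, $J$ is independent of the first row of $\X$, and the BER is $1/2$.

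If $\alpha\ge1$, let $J'$ be the column that wins when good rows may not vote and touched clusters may not compete. By Lemma \ref{lem:spread}(b) and \eqref{eq:light}, w.h.p.\ $J=J'$. Given $R$, the column $J'$ is independent of the bits $\chi_{1b}$ of the untouched clusters. So again the BER tends to $1/2$.

\subsection{When There Are Many Neighbors}
Let $T\ge\log^{11}r$, so that $t=o(T)$. We need one fact about weighted sums of fair bits.

\begin{lemma}[{A small shift goes unnoticed}]\label{lem:shift}
Let $V=\sum_{a=1}^dw_a\xi_a$, where the $\xi_a$ are independent fair bits, $d\le\min\{T,r\}$, $0\le w_a\le2t$ and $\sum_aw_a\ge T/2$. Uniformly over such weights and over sets $H\subseteq\mathbb R$ that are closed upwards,
\[
\Pr[V+12t\in H]\le(1+o(1))\Pr[V\in H]+O(r^{-2}).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:shift}.
\end{IEEEproof}

By (F1), we may generate the counts from fresh independent uniform variables $U_{ji}$ on $[0,1]$, as $N_j=N_j(W_b)$ for hidden $j\in B_b$. Here, for real $w$,
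\[
N_j(w)=\sum_{i=1}^{T-1}\big(\one\{i\le w,\ U_{ji}\le q(1-p)\}+\one\{i>w,\ U_{ji}\le qp\}\big).
\]
Let $M_b(w)$ be the maximum, over hidden $j\in B_b$, of $N_j(w)$ plus the tie-breaker of $j$ (or $-\infty$ if there is no such $j$). Each $M_b$ is nondecreasing, and $J$ lies in the cluster that maximizes $M_b(W_b)$.

Now leave out $B_b$ when choosing the neighbors, and leave out the good rows when voting. That is, put
\[
W^b_{b'}=\sum_{a\ge2}|S^b\cap A_a|\,\chi_{ab'} .
\]
On $\mathcal G$, if $B_b$ is light, then
\begin{equation}\label{eq:close}
\max_a|S^b\cap A_a|\le2t\qquad\text{and}\qquad|W^b_{b'}-W_{b'}|\le3t\ \text{ for all }b'.
\end{equation}
Let $F_b(x)$ be the event that $B_b$ is light, $\max_a|S^b\cap A_a|\le2t$, and
\[
M_b(W^b_b+x)>M_{b'}(W^b_{b'}-3t)\qquad\text{for all }b'\ne b .
\]
We make three observations.
\begin{enumerate}
\item On $\mathcal G$, if $J$ lies in a light cluster $B_b$, then $F_b(3t)$ occurs. This follows from \eqref{eq:close} and monotonicity.

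\item Condition on $R$, the tie-breakers, the $U_{ji}$, the bits $\chi_{ab'}$ with $b'\ne b$, and the columns of $\Y$ in $R\setminus B_b$. This fixes $S^b$, while $\chi_{1b},\dots,\chi_{rb}$ remain independent fair bits. Either $F_b(x)$ is now impossible for all $x$, or it has the form $\{W^b_b+x\in H\}$ with $H$ closed upwards. In the latter case, the nonzero weights in $W^b_b$ satisfy the hypotheses of Lemma \ref{lem:shift}, as their sum is at least $T-1-2t$. Moreover $W^b_b$ does not involve $\chi_{1b}$. So for $y\in\{0,1\}$,
\[
\Pr[F_b(3t),\,\chi_{1b}=y]=\tfrac12\Pr[F_b(3t)]\le\big(\tfrac12+o(1)\big)\Pr[F_b(-9t)]+O(r^{-2}).
\]

\item On $\mathcal G$, by \eqref{eq:close}, the event $F_b(-9t)$ implies that $M_b(W_b-6t)>M_{b'}(W_{b'}-6t)$ for all $b'\ne b$. At most one $b$ has this property. Hence
\[
\sum_b\Pr[F_b(-9t)]\le1+r\Pr[\mathcal G^c]=1+o(1).
\]
\end{enumerate}
Together with \eqref{eq:light}, these give
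\[
\Pr[\X(1,J)=y]\le\sum_b\Pr[F_b(3t),\,\chi_{1b}=y]+o(1)\le\tfrac12+o(1).
\]
This holds for both $y=0$ and $y=1$, so the BER tends to $1/2$. This proves Theorem \ref{thm:3}.

\section{Conclusion}
We have reproved the three regimes of the $\PAF$ algorithm by comparing the model with slightly altered copies of itself. The law of the winning count was computed only where it appears in the answer, in \eqref{eq:ber}. It would be interesting to see how far such comparisons go at $\alpha=1/2$, or when users rate very different numbers of items.

\appendix

\subsection{Proof of Lemma \ref{lem:touched}}
\label{app:touched}
We show that erasing the influence of one touched cluster on the scores changes the law of the whole score vector by a density with bounded moments.

We have $kq\le r^{-\eta}$. With $\ell=\lceil1/\eta\rceil$, some $L_b$ exceeds $\ell$ with probability at most $r(kq)^{\ell+1}\to0$. By Markov's inequality, w.h.p.\ $|R|\le r^{1-\eta/2}$. Condition on a set $R$ with both properties, and fix a touched cluster $B_b$. For $\alpha\ge1$, let $\mathcal A$ be the sure event. Then in all cases $\max\{h_i,1\}\ge c_2nq$ on $\mathcal A$, for a constant $c_2>0$.

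Let $h_i'$ be the value of $h_i$ when all columns of $R\cap B_b$ are counted as agreements. Thus $h_i'\ge\max\{h_i,1\}$ and $h_i'-h_i\le\ell$. Let $Q$ be the model in which, in (F2), the scores have laws $B(h_i',q)$, all else being unchanged. Under $Q$, the set $S$ is independent of the true ratings in $B_b$ and in the untouched clusters. So $B_b$ competes with the untouched clusters on equal terms, except that it has fewer hidden columns. Therefore
\[
Q[J\in B_b]\le\frac1{r-|R|}\le\frac2r .
\]

Given $\mathcal D$, the density of the true law with respect to $Q$ is a product $Z=\prod_{i\ge2}Z_i$ of independent factors. Dropping the index $i$ and writing $d=h'-h$, the factor is
\[
\frac{\binom hs}{\binom{h'}s(1-q)^d}\le\Big(\frac{1-s/h'}{1-q}\Big)^d\le\exp\Big(\frac{d\,(h'q-s)}{h'(1-q)}\Big).
\]
For $s\sim B(h',q)$ and $z\ge0$,
\[
\E e^{z(h'q-s)}\le\exp\big(h'q(e^{-z}-1+z)\big)\le e^{h'qz^2/2}.
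\]
Take $\rho=4/\eta$ and $z=\rho d/(h'(1-q))\le2\rho\ell/h'$. On $\mathcal A$ we get
\[
\E_Q[Z^\rho\mid\mathcal D]\le\prod_{i\ge2}\exp(2\rho^2\ell^2q/h_i')\le\exp(2\rho^2\ell^2/c_2)=O(1).
\]
By \eqref{eq:holder}, $\Pr[J\in B_b,\,\mathcal A]=O(r^{-1+\eta/4})$. The sum over the at most $r^{1-\eta/2}$ touched clusters tends to $0$. Since $\mathcal A$ holds w.h.p., the lemma follows.

\subsection{Proof of Lemma \ref{lem:spread}}
\label{app:spread}
\noindent{\bf The case $\alpha<1$.} Condition on $\mathcal D$, and suppose that $\mathcal A$ holds. For a large enough constant $\bar s$, the event $\mathcal M$ that $s_i\le\bar s$ for all $i\ge2$ fails with probability at most $n(2nq^2)^{\bar s+1}\le n^{-2}$.

By (F2), the probability of a score vector is $\prod_i\binom{h_i}{s_i}$ times a function of $\sum_is_i$. Let $I,I'\subseteq\{2,\dots,n\}$ have size $u$, and exchange the scores and tie-breakers of $I\setminus I'$ with those of $I'\setminus I$. On $\mathcal M$ this changes at most $2u$ binomial coefficients, each by a factor of at most
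\[
\kappa=\big(h_{\max}/(h_{\min}-\bar s)\big)^{\bar s},
\]
where the extremes are over $I\cup I'$. Hence
\begin{equation}\label{eq:exch}
\Pr[I\subseteq S,\,\mathcal M]\le\kappa^{2u}\Pr[I'\subseteq S,\,\mathcal M].
\end{equation}
We always have $\kappa\le7^{\bar s}$, so averaging over $I'$ gives $\Pr[I\subseteq S,\,\mathcal M]\le(49^{\bar s}T/n)^u$. Thus $\Pr[T_a\ge t,\,\mathcal M]\le2^{-t}$ by \eqref{eq:tail}, and $\Pr[T_1\ge1,\,\mathcal M]=O(T/r)$. If $I$ and $I'$ consist of bad rows, then $\kappa=1+O(r^{-\beta})$. For $T\le\log^{11}r$, \eqref{eq:exch} with $u=T-1$ then shows that the probabilities $\Pr[S=I,\,\mathcal M]$, over sets $I$ of $T-1$ bad rows, agree up to a factor $1+o(1)$. This proves (b).

Deleting columns can only lower scores, so every row of $S\setminus S^b$ has an observed agreement with row 1 in $B_b$. Condition further on the scores and tie-breakers, with $\mathcal M$ holding. The $s_i$ observed agreements of row $i$ form a uniform subset of its $h_i$ possible ones, independently over $i$. If $B_b$ is light, this subset meets $B_b$ with probability at most $\bar sL_b/h_i\le3\bar s\,r^{-2/3}$. So $|S\setminus S^b|\ge t$ has probability at most $2^{-t}$, by \eqref{eq:tail}. Since $2r2^{-t}=O(r^{-2})$, a union bound proves (a).

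\medskip
\noindent{\bf The case $\alpha\ge1$.} Light clusters are untouched, so $S^b=S$ for them. Every row of $S$ either has an unerased entry in a column of $R$, or has one of the $T-1$ largest tie-breakers. For fixed $u$, the cluster $A_a$ contains $u$ rows of the first kind with probability at most $(kq)^u\E|R|^u=O(r^{-u})$, because $nq\le c$. The rows of the second kind form a uniform set, which contains $u$ given rows with probability at most $(T/n)^u$. Taking $u=4$ in the first bound and using \eqref{eq:tail} for the second, we get $\Pr[T_a>t]\le O(r^{-4})+2^{3-t}$. This proves (a). Taking $u=1$ in both gives $\Pr[T_1\ge1]=O(T/r)$, which proves (b).

\subsection{Proof of Lemma \ref{lem:shift}}
\label{app:shift}
Let $\delta=t\log^2r/T$, which tends to $0$. Turn each zero among the $\xi_a$ into a one independently with probability $2\delta$. This gives independent Bernoulli$(1/2+\delta)$ bits $\xi_a^+\ge\xi_a$; let $V^+=\sum_aw_a\xi^+_a$. The variable $(V^+-V)/(2t)$ is a sum of independent $[0,1]$-valued terms, with mean at least $\delta T/(4t)=\frac14\log^2r$. By \eqref{eq:chernoff}, it is at least $6$ except with probability $O(r^{-2})$. Hence
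\[
\Pr[V+12t\in H]\le\Pr[V^+\in H]+O(r^{-2}).
\]
The density $Z$ of the biased bits with respect to fair bits satisfies
\[
\E Z^\rho=\Big(\frac{(1+2\delta)^\rho+(1-2\delta)^\rho}2\Big)^d\le\cosh(2\rho\delta)^d\le e^{2\rho^2\delta^2d}.
\]
Also $x^{1-1/\rho}\le r^{2/\rho}(x+r^{-2})$ for $x\ge0$, as one sees by comparing $x$ with $r^{-2}$. So \eqref{eq:holder} gives
\[
\Pr[V^+\in H]\le e^{2\rho\delta^2d}\,r^{2/\rho}\big(\Pr[V\in H]+r^{-2}\big).
\]
Take $\rho=\log^2r$. Then $r^{2/\rho}\to1$, and since $d\le\min\{T,r\}$ and $T\ge\log^{11}r$,
\[
\rho\delta^2d\le2\log^6r\,\Big(r^{-1/5}+\frac{\log^4r}{T}\Big)\to0 .
\]
This proves the lemma.

\begin{thebibliography}{99}
\bibitem{ADD} S.~T. Aditya, O.~Dabeer, and B.~K. Dey, ``A channel coding perspective of collaborative filtering,'' arXiv:0908.2494, 2009.
\bibitem{BD0} K.~Barman and O.~Dabeer, ``Local popularity based collaborative filters,'' arXiv:1001.3199, 2010.
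\bibitem{BD} K.~Barman and O.~Dabeer, ``Analysis of a collaborative filter based on popularity amongst neighbors,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. Statements are cited from arXiv:1006.1772.
\bibitem{Xu} J.~Xu, R.~Wu, K.~Zhu, B.~Hajek, R.~Srikant, and L.~Ying, ``Jointly clustering rows and columns of binary matrices: Algorithms and trade-offs,'' arXiv:1310.0512, 2013.
\bibitem{Zhu} K.~Zhu, R.~Wu, L.~Ying, and R.~Srikant, ``Collaborative filtering with information-rich and information-sparse entities,'' arXiv:1403.1600, 2014.
\bibitem{AR} S.~Arora and A.~Risteski, ``Provable benefits of representation learning,'' arXiv:1706.04601, 2017.
\bibitem{BCSY} C.~Borgs, J.~Chayes, D.~Shah, and C.~L. Yu, ``Iterative collaborative filtering for sparse matrix estimation,'' arXiv:1712.00710, 2017.
\bibitem{BE} O.~Bousquet and A.~Elisseeff, ``Stability and generalization,'' \emph{J. Mach. Learn. Res.}, vol.~2, pp.~499--526, 2002.
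\bibitem{Mironov} I.~Mironov, ``R\'enyi differential privacy,'' arXiv:1702.07476, 2017.
\bibitem{COK} W.-N. Chen, A.~\"Ozg\"ur, and P.~Kairouz, ``The Poisson binomial mechanism for secure and private federated learning,'' arXiv:2207.09916, 2022.
\bibitem{DR} C.~Dwork and A.~Roth, ``The algorithmic foundations of differential privacy,'' \emph{Found. Trends Theor. Comput. Sci.}, vol.~9, no.~3--4, pp.~211--407, 2014.
\bibitem{DP} D.~Dubhashi and A.~Panconesi, \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.
\end{thebibliography}

\end{document}
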